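\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,bm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\tr}{\operatorname{tr}}

\title{Optimal Simultaneous Inference from the Eigenvalues of a Correlation Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how far the multiplicity correction for $k$ jointly normal statistics can be relaxed when only the eigenvalues of their correlation matrix are used, as in methods based on an ``effective number of tests''. For every spectrum we determine the smallest valid critical value, up to an additive error that vanishes as this value grows. The answer is a quantile of an explicit functional of a single chi process. We also show that no valid spectral rule can reduce the number of tests by a fixed fraction when the largest eigenvalue is $o(k/\log^2k)$, and that this scale is sharp. As applications, the Cheverud--Nyholt correction is proved to be asymptotically valid, while the familywise error rates of the Li--Ji, Galwey and simpleM corrections can tend to one.
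\end{abstract}
\textbf{Keywords}: Effective number of tests; Familywise error rate; Gaussian comparison; Gaussian maxima; Least favorable correlation matrix.

\section{Introduction}\label{sec:intro}
Genetic association studies and other large screening experiments test many hypotheses with strongly correlated statistics. A correction that treats these statistics as independent may be very conservative. A popular remedy computes an effective number of independent tests from the eigenvalues of the correlation matrix and corrects for that number instead; see \cite{Cheverud,Nyholt,LiJi,Gao,Galwey}. Whether such corrections control the familywise error rate (FWER) has been examined numerically, and is the title question of \cite{Halle}.

The aim of this article is to find the best correction that the eigenvalues can justify. Consider the model
\begin{equation}\label{model}
Y_i=\mu_i+X_i,\quad i=1,\dots,k,\qquad (X_1,\dots,X_k)^\top\sim\mathcal N(0,R),
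\end{equation}
where $R$ is a correlation matrix with spectrum $\bl=(\lambda_1,\dots,\lambda_k)$, so that $\lambda_1\ge\dots\ge\lambda_k\ge0$ and $\sum_j\lambda_j=k$. Put $T_R=\max_i|X_i|$. The intervals $Y_i\pm t$ have simultaneous coverage $\Pr(T_R\le t)$, and the largest FWER of the corresponding tests is $\Pr(T_R>t)$. Let $\mathcal R(\bl)$ be the set of all correlation matrices with spectrum $\bl$, and define
\[
\Pi(\bl,t)=\sup_{R\in\mathcal R(\bl)}\Pr(T_R>t),\qquad
c_\alpha(\bl)=\inf\{t:\Pi(\bl,t)\le\alpha\},\quad 0<\alpha<1 .
\]
A critical value that depends only on the spectrum is valid at level $\alpha$ exactly when it is at least $c_\alpha(\bl)$.

Write $p(t)=2\{1-\Phi(t)\}$. For real $M>0$, let $t_\alpha(M)$ be the \v{S}id\'ak cutoff for $M$ tests, that is, the solution of $\{1-p(t)\}^M=1-\alpha$. The smallest valid effective number $M_\alpha(\bl)$ is defined by $t_\alpha(M_\alpha(\bl))=c_\alpha(\bl)$. \v{S}id\'ak's inequality \cite{Sidak}, $\Pr(T_R\le t)\ge\{1-p(t)\}^k$, shows that $M_\alpha(\bl)\le k$.

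\subsection{Main contribution}
Two features make $c_\alpha(\bl)$ difficult to evaluate. First, $\mathcal R(\bl)$ is not convex and its members behave very differently. One spectrum may be shared by a matrix of exact duplicates and by a matrix whose extremes are asymptotically independent. Second, the eigenvalues may occupy arbitrarily many scales, so no single extreme value limit or normalization covers all spectra.

Our first contribution is an explicit random variable $T^*$, built from $\bl$, whose tail matches $\Pi(\bl,\cdot)$ from above and from below (Theorem~\ref{thm:main}). No condition is placed on $k$ or on the spectrum. If $q$ is the upper $\alpha$-quantile of $T^*$, then
\[
c_\alpha(\bl)=q+O\Big(\frac{\log q}{q}\Big)\qquad\text{as }q\to\infty,
\]
uniformly in $k$ and $\bl$. This determines $M_\alpha(\bl)$ up to a power of its logarithm. The lower bound is proved by constructing nearly least favorable matrices that have exactly the prescribed spectrum.

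Our second contribution concerns the proportion $M_\alpha(\bl)/k$ (Theorem~\ref{thm:eff}). We bound it on both sides by the following recipe: cap the eigenvalues near $k/\log^2k$, and count how many leading capped eigenvalues have average at least one. The bounds agree whenever this count is stable under the perturbations specified in the theorem. We then decide the asymptotic validity of four standard corrections (Proposition~\ref{prop:rules}).

\subsection{Literature review}
Cheverud \cite{Cheverud} and Nyholt \cite{Nyholt} use $M_{\rm CN}=k+1-k^{-1}\sum_j\lambda_j^2$. Li and Ji \cite{LiJi} use $\sum_j\{\mathbf 1(\lambda_j\ge1)+\lambda_j-\lfloor\lambda_j\rfloor\}$, and Galwey \cite{Galwey} uses $k^{-1}(\sum_j\sqrt{\lambda_j})^2$. The simpleM method \cite{Gao} counts the principal components needed to explain a fixed share of the variance. Numerical studies such as \cite{Salyakina,Halle} have shown that corrections of this kind can be inaccurate. We are not aware of an earlier determination of the optimal spectral correction.

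The closest theoretical work restricts only the rank. Zhang \cite{Zhang} proved the rank-extreme bound $\{r(1-k^{-2/(r-1)})\}^{1/2}$ for correlation matrices of rank $r$, and showed that independent uniform directions attain it asymptotically. A related spherical cap bound appears in \cite{Berk}. For one-sided maxima and unrestricted $R$, Mulgund \cite{Mulgund} showed that the regular simplex is exactly least favorable; see also \cite{Jin}. The version with a rank restriction is posed in \cite[Problem~7.2]{Mulgund}. Rank bounds do not distinguish among nonsingular matrices, whereas Theorem~\ref{thm:main} uses the whole spectrum.

Several ingredients of our proofs are classical. Covering a sphere by random caps goes back to Shannon \cite{Shannon} and Wyner \cite{Wyner}, and we use caps in the same way as \cite{Zhang}. Building a correlation matrix with a given spectrum one row at a time is in the spirit of \cite{Bendel}. Inequality \eqref{eq:berman} below is a two-sided form of the normal comparison lemma \cite{Plackett,Berman,LiShao}.

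Section~\ref{sec:method} constructs $T^*$, Section~\ref{sec:ex} works through three examples, and Section~\ref{sec:theory} states the results. Further discussion and all proofs are in the supplementary material.

\section{Methodology}\label{sec:method}
Throughout, $\ell_m=1+\log m$, and $g=(g_1,\dots,g_k)^\top$ is standard normal. We write $\chi_r=(g_1^2+\dots+g_r^2)^{1/2}$, with $\chi_0=0$.

\subsection{Three Spectral Summaries}
Call an integer $m\in\{1,\dots,k\}$ \emph{attainable} if
\begin{equation}\label{eq:attain}
\sum_{j=1}^m\min(\lambda_j,\,m/\ell_m^4)\ge m .
\end{equation}
Let $m_*$ be the largest attainable integer, with $m_*=1$ if there is none. For $1\le m\le k$, put
\[
r_m=\#\{j:\lambda_j\ge m\},\qquad v_m=\min(\lambda_m,1).
\]
Informally, $m_*$ is the number of nearly independent statistics that the spectrum can accommodate. A much larger group, of size $m$, has to draw on common factors. About $r_m$ factors are strong enough to be shared by the whole group, and each member can keep a private variance of about $v_m$.

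\subsection{Critical Value Construction}
For $h\ge0$, set $\kappa_r(h)=\{1-e^{-2h/(r-1)}\}^{1/2}$ if $r\ge2$, and $\kappa_r(h)=1$ if $r\in\{0,1\}$. For $v\in[0,1]$ and $H,x\ge0$, define
\begin{equation}\label{eq:psi}
\psi_r(v,H;x)=\max_{0\le h\le H}\Big\{x\sqrt{1-v}\,\kappa_r(h)+\sqrt{2v(H-h)}\Big\}.
\end{equation}
To interpret this, take $e^H$ statistics with private variance $v$ and random loading directions in $\RR^r$, and suppose that the factor vector has length $x$. A fraction of about $e^{-h}$ of the directions have cosine at least $\kappa_r(h)$ with the factor vector. Among those statistics, the largest private term is about $\sqrt{2v(H-h)}$.

Maximizing over the group size gives the \emph{spectral envelope}
\begin{equation}\label{eq:Tstar}
T^*=\max\Big\{\sqrt{2\log m_*},\ \max_{m_*<m\le k}\psi_{r_m}(v_m,\log m;\chi_{r_m})\Big\},
\end{equation}
where an empty maximum is zero. Let $q_\alpha(\bl)=\inf\{t:\Pr(T^*>t)\le\alpha\}$.

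\subsection{The Implementation Algorithm}
The quantile $q_\alpha(\bl)$ can be evaluated without searching over matrices.
\begin{enumerate}[(a)]
\item Compute $m_*$ and the pairs $(r_m,v_m)$ for $m_*<m\le k$.
\item Generate $g$ and form the nested lengths $\chi_{r_m}$.
\item Evaluate \eqref{eq:Tstar}. Each term is a concave maximization in one variable.
\item Repeat (b) and (c), and take the empirical $(1-\alpha)$-quantile.
\end{enumerate}

\section{Illustrations}\label{sec:ex}
The following limits are consequences of the results in Section~\ref{sec:theory}. In each example $\alpha$ is fixed and $k\to\infty$.

\begin{example}[Factor spectra]
Fix $\beta>0$ and $v\in[0,1)$. Let $r\sim\beta\log k$ eigenvalues equal $v+(1-v)k/r$, and let the others equal $v$. An attainable $m$ satisfies $\ell_m^4\le r/(1-v)$, so $\log m_*=o(\log k)$. We have $(r_m,v_m)=(r,v)$ for $r<m\le\lambda_1$, and $\log\lambda_1\sim\log k$. Corollary~\ref{cor:crit} therefore gives
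\[
\frac{c_\alpha(\bl)}{\sqrt{\log k}}\to\max_{0\le x\le1}\Big\{\sqrt{(1-v)\beta(1-e^{-2x/\beta})}+\sqrt{2v(1-x)}\Big\}.
\]
The case $v=0$ is the rank-extreme value of \cite{Zhang}. For $v>0$ the matrix has full rank, yet the limit is strictly below the \v{S}id\'ak value $\sqrt2$.
\end{example}

\begin{example}[One spike and a bulk]
Let $k$ be a multiple of $8$. Let $\lambda_1=k/2$, let the next $k/8$ eigenvalues equal $2$, and let the others be equal, so that they tend to $2/7$. Capping makes the spike negligible. The leading $m$ capped eigenvalues then have average one when $k/4+(2/7)(m-k/8)\approx m$. Theorem~\ref{thm:eff} gives $M_\alpha(\bl)/k\to3/10$.
\end{example}

\begin{example}[Apparent duplicates]\label{ex:dup}
Let $K$ divide $k$, let $k/K$ eigenvalues equal $K$, and let the others vanish. This is the spectrum of $k/K$ independent statistics, each repeated $K$ times. The Li--Ji and Galwey numbers both equal $k/K$, and the simpleM number is at most $k/K$. By Proposition~\ref{prop:rules}, the worst FWER of the first two rules tends to $1-(1-\alpha)^K$ for fixed $K$. This is about $0.40$ when $\alpha=0.05$ and $K=10$. If $K\to\infty$ and $K=o(k/\log^2k)$, the worst FWER of all three rules tends to one.
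\end{example}

\section{Theoretical Results}\label{sec:theory}

\subsection{Optimality of the Spectral Envelope}
\begin{theorem}\label{thm:main}
There are absolute constants $C_0$ and $t_0$ with the following property. For every $k$, every spectrum $\bl$ and every $t\ge t_0$,
\begin{equation}\label{eq:main}
\Pr(T^*>t+\delta)-\frac1t\ \le\ \Pi(\bl,t)\ \le\ \Pr(T^*>t-\delta)+\frac1t,
\end{equation}
where $\delta=\delta(t)=C_0t^{-1}\log t$.
\end{theorem}

The errors in \eqref{eq:main} depend on the threshold alone, so $k$ may be arbitrarily large relative to $t$. Inverting the two bounds gives the optimal critical value.

\begin{corollary}\label{cor:crit}
For each $\alpha\in(0,1)$ there is a constant $C_\alpha$ such that, for all $k$ and $\bl$ with $q=q_\alpha(\bl)\ge C_\alpha$,
\[
|c_\alpha(\bl)-q|\le C_\alpha\frac{\log q}{q}
\qquad\text{and}\qquad
\Big|\log M_\alpha(\bl)-\frac{q^2}{2}\Big|\le C_\alpha\log q .
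\]
\end{corollary}

\subsection{The Effective Number of Tests}
For $\tau>0$ and $v\in(0,1]$, let $m(\tau,v)$ be the largest $m\in\{0,\dots,k\}$ such that $\sum_{j\le m}\min(\lambda_j,\tau)\ge vm$.

\begin{theorem}\label{thm:eff}
Fix $\alpha,\eta\in(0,1)$. Let $\tau_k^-$ and $\tau_k^+$ be positive sequences with $\tau_k^-(\log k)^2/k\to0$ and $\tau_k^+(\log k)^2/k\to\infty$. Then, uniformly in $\bl$ as $k\to\infty$,
\[
m(\tau_k^-,1)-o(k)\ \le\ M_\alpha(\bl)\ \le\ m(\tau_k^+,1-\eta)+o(k).
\]
\end{theorem}

If $\lambda_1=o(k/\log^2k)$, the choice $\tau_k^-=\lambda_1$ gives $M_\alpha(\bl)\sim k$. This scale cannot be enlarged. Indeed, let $r=o(\log^2k)$ eigenvalues equal $k/r$. We may then choose $\tau_k^+=o(k/r)$, and the upper bound gives $M_\alpha(\bl)=o(k)$.

\begin{proposition}\label{prop:rules}
Fix $\alpha\in(0,1)$.
\begin{enumerate}[(i)]
\item As $M\to\infty$, we have $\Pi(\bl,t_\alpha(M))\le\alpha+o(1)$ uniformly over all $k$ and $\bl$ with $k-\lambda_1\le M$. In particular, the Cheverud--Nyholt correction is asymptotically valid whenever $M_{\rm CN}\to\infty$.
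\item Suppose that $k\to\infty$, $\lambda_1=o(k/\log^2k)$ and $k/M\to K\in(0,\infty]$. Then $\Pi(\bl,t_\alpha(M))\to1-(1-\alpha)^K$.
\end{enumerate}
\end{proposition}

\clearpage
\appendix
\begin{center}
{\Large\textbf{Supplementary Material}}
\end{center}

\noindent Section~\ref{sec:disc} discusses the scope of the results. Section~\ref{sec:comp} proves a Gaussian comparison bound within $\mathcal R(\bl)$. Section~\ref{sec:proofs} proves the main results, and Section~\ref{sec:lemmas} collects three auxiliary lemmas.

\section{Discussion}\label{sec:disc}
The results are asymptotic, and we have not optimized the constants. For instance, the cap in \eqref{eq:attain} stays below one from $m=2$ until $m$ is about $10^4$. The quantile $q_\alpha(\bl)$ is guaranteed to be valid only after the remainder in Corollary~\ref{cor:crit} is added.

We do not determine $M_\alpha(\bl)$ to within a factor $1+o(1)$ for every spectrum. The bounds in Theorem~\ref{thm:eff} can differ when a positive share of the trace is carried by eigenvalues of order $k/\log^2k$, or when the running average of the capped eigenvalues stays close to one over a long range. They also give no relative accuracy when $M_\alpha(\bl)=o(k)$. In these cases Corollary~\ref{cor:crit} is our best statement.

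Normality enters only through the law of the maximum. If a Gaussian approximation bounds the Kolmogorov distance between a non-normal maximum and $T_R$ by $\varepsilon$, then the upper bounds on the FWER hold with $\varepsilon$ added. The lower bounds concern rules that use the spectrum alone, and they do not limit procedures that use all of $R$.

\section{Gaussian Comparison with a Prescribed Spectrum}\label{sec:comp}
Let $\Lambda={\rm diag}(\bl)$, and let $e_1,\dots,e_k$ be the standard basis. The members of $\mathcal R(\bl)$ are exactly the matrices $(o_i^\top\Lambda o_j)_{i,j\le k}$, where $o_1,\dots,o_k$ is an orthonormal basis with $o_i^\top\Lambda o_i=1$ for all $i$. We realize $X_i=\langle u_i,g\rangle$ with $u_i=\Lambda^{1/2}o_i$. Then
\begin{equation}\label{eq:rows}
\sum_ju_{ij}^2=1,\qquad \sum_iu_{ij}^2=\lambda_j,\qquad \sum_{j>m}u_{ij}^2\le\lambda_m .
\end{equation}
The \emph{compression} of $\Lambda$ to a subspace $E$ is the operator $P_E\Lambda|_E$, where $P_E$ is the orthogonal projection onto $E$.

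\begin{lemma}\label{lem:complete}
Every orthonormal family $o_1,\dots,o_n$ with $o_i^\top\Lambda o_i=1$ extends to an orthonormal basis with the same property. In particular, $\mathcal R(\bl)$ is nonempty.
\end{lemma}
\begin{proof}
Suppose that $n<k$. The compression of $\Lambda$ to the orthogonal complement of the family has trace $k-n$. Let $f_1,\dots,f_{k-n}$ be an orthonormal eigenbasis of it. For any choice of signs, the unit vector
\begin{equation}\label{eq:flat}
o=(k-n)^{-1/2}(\pm f_1\pm\dots\pm f_{k-n})
\end{equation}
satisfies $o^\top\Lambda o=1$. Add it to the family and repeat.
\end{proof}

\begin{proposition}\label{prop:flat}
Suppose that $1\le n<m\le k$ and $\sum_{j\le m}\min(\lambda_j,\tau)\ge m$. Put $\sigma^2=m(\tau+1)/(m-n)^2$. Then, for every $t>0$,
\[
1-\Pi(\bl,t)\le\{1-p(t)\}^n+n^2\sigma\exp(-t^2+t^4\sigma^2).
\]
\end{proposition}
\begin{proof}
(1) Choice of a subspace. For $x\in[0,\tau]$ and $j\le m$, put
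\[
\nu_j(x)=\max\{\lambda_{j+k-m},\min(\lambda_j,x)\}.
\]
The sum of these numbers is at most $m$ at $x=0$ and at least $m$ at $x=\tau$. Fix $x$ so that it equals $m$. The converse of Cauchy interlacing \cite{FanPall} states that any nonincreasing sequence with $\lambda_j\ge\nu_j\ge\lambda_{j+k-m}$, $j\le m$, is the spectrum of the compression $A$ of $\Lambda$ to some $m$-dimensional subspace $E\subset\RR^k$.

By hypothesis, $\sum_{j\le k}(\lambda_j-\tau)_+\le k-m$, so $\lambda_{k-m+1}\le\tau+1$. Hence every $\nu_j\le\tau+1$, and
\[
\tr A=m,\qquad \tr A^2\le m(\tau+1).
\]

(2) A random orthonormal family. Set $E_1=E$. Given $E_i$, let $A_i$ be the compression of $\Lambda$ to $E_i$. As in \eqref{eq:flat}, let $o_i$ be the normalized sum of an orthonormal eigenbasis of $A_i$, now with independent uniform signs. Put $E_{i+1}=E_i\cap o_i^\perp$. By induction, $\tr A_i=\dim E_i=m-i+1$ and $o_i^\top\Lambda o_i=1$. Compression does not increase the Frobenius norm, so for $i\le n$,
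\[
|A_io_i|^2=\frac{\tr A_i^2}{m-i+1}\le\frac{m(\tau+1)}{m-n}.
\]
For $i<j\le n$, let $\rho_{ij}=o_i^\top\Lambda o_j=\langle A_io_i,o_j\rangle$. Given the first $j-1$ steps, this is a Rademacher sum whose squared coefficients add up to at most $\sigma^2$. Thus $\EE\rho_{ij}^2\le\sigma^2$ and $\EE e^{a|\rho_{ij}|}\le2e^{a^2\sigma^2/2}$ for $a>0$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:rho}
\EE\big(|\rho_{ij}|e^{t^2|\rho_{ij}|}\big)\le\sqrt2\,\sigma e^{t^4\sigma^2}.
\end{equation}

(3) Comparison with independence. Fix the signs, and interpolate through the correlation matrices with off-diagonal entries $s\rho_{ij}$, $0\le s<1$. By Plackett's identity \cite{Plackett}, the derivative of the probability of $[-t,t]^n$ in the $(i,j)$ correlation is a sum of four terms, two of each sign. In absolute value, each term is the bivariate density at one of the points $(\pm t,\pm t)$ times a conditional probability. The derivative is therefore bounded in absolute value by $\pi^{-1}(1-s^2\rho_{ij}^2)^{-1/2}e^{-t^2/(1+|\rho_{ij}|)}$. Integrate in $s$, and use $\arcsin|\rho|\le\pi|\rho|/2$ and $1/(1+|\rho|)\ge1-|\rho|$. This yields
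\begin{equation}\label{eq:berman}
\Pr\Big(\max_{i\le n}|X_i|\le t\Big)\le\{1-p(t)\}^n+\frac12e^{-t^2}\sum_{i<j\le n}|\rho_{ij}|e^{t^2|\rho_{ij}|}.
\end{equation}
By Lemma~\ref{lem:complete}, the left side is at least $1-\Pi(\bl,t)$ for every choice of signs. Averaging over the signs and using \eqref{eq:rho} finishes the proof.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}
We use the standard bounds
\begin{equation}\label{eq:mills}
\frac{e^{-x^2/2}}{\sqrt{2\pi}(1+x)}\le1-\Phi(x)\le\frac12e^{-x^2/2},\qquad x\ge0,
\end{equation}
and the fact that $p(x)e^{x^2/2}$ is decreasing. We also define
\begin{equation}\label{eq:Delta}
\Delta_r(x)=\sup_{h\ge0}\Big\{\frac12x^2\kappa_r(h)^2-h\Big\}\ge0,\qquad \Delta_r=\Delta_r(\chi_r).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
We first fix a sufficiently large absolute constant $C_0$, and then take $t_0$ large. In particular, $\delta\le t/4$. Constants implied by $O(\cdot)$ are absolute and do not depend on $C_0$. We use repeatedly that
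\begin{equation}\label{eq:ell}
\frac{\log\ell}{\ell}\le\frac{8\log t}{t^2}\qquad\text{whenever }\ell\ge t^2/4 .
\end{equation}

\medskip\noindent
$\bullet$ \textbf{The upper bound.}
Fix $R\in\mathcal R(\bl)$, and construct $X$ and $T^*$ from the same vector $g$. If $\sqrt{2\log m_*}>t-\delta$, there is nothing to prove, so assume the opposite.

\smallskip
(1) Classification of the rows. Let $m_0=\max(m_*+1,\lceil e^{t^2/4}\rceil)$, and call $m_0,2m_0,4m_0,\dots$ the levels. For a level $m\le k$, set
\[
\mathcal B_m=\Big\{i:\sum_{r_m<j\le m}u_{ij}^2>\ell_m^{-2}\Big\}.
\]
For a level $m>k$, set $\mathcal B_m=\{1,\dots,k\}$. By \eqref{eq:rows} and Lemma~\ref{lem:spec}(i), $|\mathcal B_m|\le m\ell_m^6$ at every level. Each index lies in $\mathcal B_{m_0}$, or in $\mathcal C_m=\mathcal B_{2m}\setminus\mathcal B_m$ for some level $m\le k$. For large $t$ we have $|\mathcal C_m|\le m\ell_m^7$.

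Since $m_0\le2e^{(t-\delta)^2/2}$ and $\ell_{m_0}\le t^2$, the union bound gives
\begin{equation}\label{eq:first}
\Pr\Big(\max_{i\in\mathcal B_{m_0}}|X_i|>t\Big)\le2t^{12}e^{-t\delta/2}=2t^{12-C_0/2}\le2t^{-2}.
\end{equation}

\smallskip
(2) A good event. Fix a level $m\le k$, and write $r=r_m$ and $\ell=\ell_m$. For $i\in\mathcal C_m$, put $b_i=\sum_{j>r}u_{ij}^2$. By \eqref{eq:rows},
\[
b_i\le w:=\min(1,v_m+\ell^{-2}).
\]
Splitting $u_i$ after its $r$th coordinate gives
\[
X_i=\sqrt{1-b_i}\,\chi_r\Theta_i+\sqrt{b_i}\,Z_i .
\]
Here $\Theta_i$ is distributed as a coordinate of a uniform unit vector in $\RR^r$, $Z_i$ is standard normal, and the two are independent. If $b_i=1$ we set $\Theta_i=0$, and if $b_i=0$ we set $Z_i=0$.

Let $h_i=\inf\{h\ge0:|\Theta_i|\le\kappa_r(h)\}$ and $h_i'=Z_i^2/2$. By Lemma~\ref{lem:tails}(i) and \eqref{eq:mills}, these independent variables are stochastically dominated by a standard exponential variable. Hence $\Pr(h_i+h_i'>y)\le(1+y)e^{-y}$. Take $y=\log m+11\log\ell$. By the union bound and Lemma~\ref{lem:tails}(ii), the event
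\begin{equation}\label{eq:good}
h_i+h_i'\le y\ \text{ for all }i\in\mathcal C_m,\qquad \Delta_r\le3\log\ell
\end{equation}
fails with probability at most $3\ell^{-3}$. At the level $2^am_0$ we have $\ell\ge t^2/4+a\log2$. Thus \eqref{eq:good} holds at all levels simultaneously with probability $1-O(t^{-4})$.

\smallskip
(3) Domination by the envelope. Put $H=\log m+14\log\ell$, so that $H\le2\ell$. On \eqref{eq:good}, Lemma~\ref{lem:psi} gives, for every $i\in\mathcal C_m$,
\begin{align*}
|X_i|&\le\psi_r(b_i,y;\chi_r)\le\psi_r(w,H;\chi_r)\le\psi_r(v_m,H;\chi_r)+\sqrt{2H}/\ell\\
&\le\sqrt{H/\log m}\;T^*+2/\sqrt\ell\le\{1+O(t^{-2}\log t)\}T^*+4/t .
\end{align*}
The last step uses \eqref{eq:ell}. If $T^*\le t-\delta$ and $C_0$ is large, the right side is at most $t$. Together with \eqref{eq:first}, this shows that
\[
\Pr(T_R>t)\le\Pr(T^*>t-\delta)+O(t^{-2}),
\]
which proves the upper bound.

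\medskip\noindent
$\bullet$ \textbf{The lower bound when $m_*\ge t^2e^{t^2/2}$.}
Apply Proposition~\ref{prop:flat} with $m=m_*$, $\tau=m/\ell_m^4\ge1$ and $n=\lceil2\log t/p(t)\rceil$. By \eqref{eq:mills}, $n=O(te^{t^2/2}\log t)$, so $n\le m/2$. Consequently $\sigma^2\le8\ell_m^{-4}=O(t^{-8})$, and
\[
1-\Pi(\bl,t)\le t^{-2}+O(t^{-2}\log^2t)\le1/t .
\]
This implies the lower bound in \eqref{eq:main}.

\medskip\noindent
$\bullet$ \textbf{The lower bound when $m_*<t^2e^{t^2/2}$.}
Put $m_1=8t^2e^{t^2/2}$, and define the event
\[
\mathcal A=\big\{\psi_{r_m}(v_m,\log m;\chi_{r_m})>t+\delta\ \text{ for some integer }m\in[m_1,k]\big\}.
\]

\smallskip
(1) Removal of the small groups. By Lemma~\ref{lem:spec}(ii), $r_m$ takes $O(t^8)$ distinct values on $m_*<m<m_1$. By Lemma~\ref{lem:tails}(ii), with probability $1-O(t^{-2})$ all of them satisfy $\Delta_{r_m}\le10\log t$. On that event, Lemma~\ref{lem:psi}(iii) with $w=1$ bounds the corresponding terms of \eqref{eq:Tstar} by
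\[
\sqrt{2(\log m_1+10\log t)}\le t+\delta .
\]
The same bound holds for $\sqrt{2\log m_*}$. Therefore
\begin{equation}\label{eq:A}
\Pr(T^*>t+\delta)\le\Pr(\mathcal A)+O(t^{-2}).
\end{equation}
If $k<m_1$, then $\mathcal A$ is empty and we are done. Assume that $k\ge m_1$.

\smallskip
(2) Allocation of the coordinates. The levels are now the powers of two $n$ with $m_1/4<n\le k/2$. Each satisfies $n/2>m_*$ and $\ell_n\ge t^2/2$. Hence, with sums taken over levels,
\begin{equation}\label{eq:sums}
\sum_n\ell_n^{-2}=O(t^{-2})\le1,\qquad \sum_n\ell_n^{-3}=O(t^{-4}).
\end{equation}
Let $s_n=\#\{j:\lambda_j\ge n/\ell_n^4\}$. Since $k$ is not attainable, $\lambda_1>k/\ell_k^4$. The function $n/\ell_n^4$ is increasing for $n\ge e^3$, so $s_n\ge1$ and $s_n$ is nonincreasing. Lemma~\ref{lem:spec}(ii) gives $s_n<\ell_n^4\le n/2$. Let $s$ be the value of $s_n$ at the smallest level, and put
\[
I_n=\{n/2+1,\dots,n/2+\lfloor n/\ell_n^7\rfloor\},\qquad I=\bigcup_nI_n .
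\]
The sets $I_n$ are disjoint and lie in $(s,k/2]$. By Lemma~\ref{lem:spec}(iii), $\lambda_j<1$ for $j\in I$. Let $F={\rm span}\{e_j:j>k/2\}$, so that $\dim F\ge|I|$.

\smallskip
(3) A matrix with the prescribed spectrum. For each $j\in I_n$, let $\theta_j$ be any unit vector in ${\rm span}(e_1,\dots,e_{s_n})$. Put $a_j=\sqrt{\ell_n}\,\Lambda^{-1/2}\theta_j$, where the inverse is taken on that span. Then $|a_j|^2\le\ell_n^5/n$, and \eqref{eq:sums} gives $\sum_{j\in I}|a_j|^2\le1$. Thus the Gram matrix $G$ of the $a_j$ has norm at most one, and there are vectors $z_j\in F$ with Gram matrix ${\rm Id}-G$. The vectors $a_j+z_j$ are orthonormal, and they are orthogonal to every $e_i$ with $i\in I$.

Put $\zeta_j=z_j^\top\Lambda z_j$. Since $|z_j|\le1$ and $z_j\in F$, we have $0\le\zeta_j\le\lambda_j$. For $j\in I_n$, define
\[
\gamma_j=\frac{1-\lambda_j}{\ell_n+\zeta_j-\lambda_j},\qquad
o_j=\sqrt{1-\gamma_j}\,e_j+\sqrt{\gamma_j}\,(a_j+z_j).
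\]
Then $\gamma_j\le1/\ell_n$ and $\gamma_j\ell_n\ge1-\lambda_j$. The $o_j$ are orthonormal, and
\[
o_j^\top\Lambda o_j=(1-\gamma_j)\lambda_j+\gamma_j(\ell_n+\zeta_j)=1 .
\]
By Lemma~\ref{lem:complete}, some $R\in\mathcal R(\bl)$ has among its variables
\[
X_j=\sqrt{\gamma_j\ell_n}\,\langle\theta_j,g\rangle+\sqrt{(1-\gamma_j)\lambda_j}\,g_j+\sqrt{\gamma_j}\,\langle\Lambda^{1/2}z_j,g\rangle,\qquad j\in I_n .
\]
The last terms involve only coordinates above $k/2$, so they are jointly independent of the other terms. Anderson's inequality \cite{Anderson} states that translating a symmetric convex set cannot increase its probability under a centered Gaussian law. Deleting the last terms therefore cannot increase $\Pr(\max_{j\in I}|X_j|>t)$.

Let $\mathcal E$ be the event that, for some level $n$ and some $j\in I_n$, we have $\langle\theta_j,g\rangle\ge0$, $g_j\ge0$ and
\begin{equation}\label{eq:E}
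\sqrt{1-1/\ell_n}\,\Big\{\sqrt{1-\lambda_j}\,\langle\theta_j,g\rangle+\sqrt{\lambda_j}\,g_j\Big\}>t .
\end{equation}
The bounds on $\gamma_j$ show that $\Pi(\bl,t)\ge\Pr(\mathcal E)$ for every deterministic choice of the $\theta_j$. The same inequality then holds when the $\theta_j$ are random and independent of $g$.

\smallskip
(4) Random loadings. Independently for each $j\in I_n$, choose $d_j$ uniformly from $\{1,\dots,s_n\}$, and then choose $\theta_j$ uniformly from the unit sphere of ${\rm span}(e_1,\dots,e_{d_j})$. Let $\mathcal G$ be the event that $\Delta_r\le7\log\ell_n$ for all levels $n$ and all $1\le r\le s_n$. By Lemma~\ref{lem:tails}(ii) and \eqref{eq:sums}, $\Pr(\mathcal G)=1-O(t^{-4})$.

Every integer $m\in[m_1,k]$ has a level $n$ with $m/4<n\le m/2$, and $r_m\le s_n\le s$. Thus $\mathcal A$ and $\mathcal G$ are determined by $g_1,\dots,g_s$. Condition on values of these coordinates for which both events occur. Choose $m$ as in the definition of $\mathcal A$, and let $n$ be its level. Write $\ell=\ell_n$ and $r=\max(r_m,1)$. Replacing $r_m=0$ by $1$ can only increase the corresponding term of \eqref{eq:Tstar}, so
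\[
\psi_r(v_m,\log m;\chi_r)>t+\delta .
\]
Put $H=\log n-15\log\ell$. For $j\in I_n$ we have $j\le m$, and hence $v_m\le\lambda_j<1$. Lemma~\ref{lem:psi}(iii) and (i) give
\[
\psi_r(\lambda_j,H;\chi_r)\ge\psi_r(v_m,H-7\log\ell;\chi_r)\ge\Big(\frac{\log n-22\log\ell}{\log(4n)}\Big)^{1/2}(t+\delta).
\]
By \eqref{eq:ell}, for large $C_0$,
\begin{equation}\label{eq:enough}
\sqrt{1-1/\ell}\;\psi_r(\lambda_j,H;\chi_r)\ge\{1-O(t^{-2}\log t)\}(t+\delta)>t .
\end{equation}

Let $h_j$ attain the maximum that defines $\psi_r(\lambda_j,H;\chi_r)$. Call $j\in I_n$ successful if
\[
d_j=r,\qquad \langle\theta_j,g\rangle\ge\chi_r\kappa_r(h_j),\qquad g_j\ge\sqrt{2(H-h_j)} .
\]
By \eqref{eq:enough}, one success implies $\mathcal E$. The successes are conditionally independent. By Lemma~\ref{lem:tails}(i), \eqref{eq:mills} and $r\le s_n<\ell^4$, each has conditional probability at least
\[
\frac1{\ell^4}\cdot\frac{e^{-h_j}}{4\ell^2}\cdot\frac{e^{-(H-h_j)}}{\sqrt{2\pi}(1+\sqrt{2\ell})}\ge\frac{e^{-H}}{\ell^7}=\frac{\ell^8}{n}.
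\]
Since $|I_n|\ge n/(2\ell^7)$, the conditional probability of no success is at most $e^{-\ell/2}\le e^{-t^2/4}$. Therefore
\[
\Pi(\bl,t)\ge\Pr(\mathcal E)\ge\Pr(\mathcal A)-O(t^{-4}).
\]
Combining this with \eqref{eq:A} completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:crit}}
The variable $T^*$ is a supremum of functions $a\chi_r+b$ with $0\le a\le1$, so it is a $1$-Lipschitz function of $g$. Put $z=\Phi^{-1}(1-\alpha)$. We have $\Pr(T^*\le q)\ge1-\alpha$ and $\Pr(T^*\ge q)\ge\alpha$. The Gaussian isoperimetric inequality \cite{Borell} states that the $x$-neighborhood of a set of measure $\Phi(a)$ has measure at least $\Phi(a+x)$. Hence, for $x>0$,
\[
\Pr(T^*>q+x)\le1-\Phi(z+x),\qquad \Pr(T^*\ge q-x)\ge1-\Phi(z-x).
\]
Take $x=6/\{q\Phi'(z)\}$. For large $q$, the first bound is at most $\alpha-3/q$ and the second is at least $\alpha+3/q$.

At $t=q+x+\delta(q)$ we have $t-\delta(t)\ge q+x$, so Theorem~\ref{thm:main} gives $\Pi(\bl,t)<\alpha$. At $t=q-x-3\delta(q)$ we have $t\ge q/2$ and $t+\delta(t)<q-x$, so it gives $\Pi(\bl,t)>\alpha$. This proves the first assertion. The second follows because \eqref{eq:mills} implies $\log M_\alpha(\bl)=c_\alpha(\bl)^2/2+O(\log q)$, with a constant depending on $\alpha$. \qed

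\subsection{Proofs of Theorem~\ref{thm:eff} and Proposition~\ref{prop:rules}}
\textbf{Proof of Theorem~\ref{thm:eff}.}
Fix $\varepsilon\in(0,1)$. If $M\in[\varepsilon k,2k]$ and $t=t_\alpha(M)$, then, uniformly in $M$,
\begin{equation}\label{eq:cutoff}
kp(t)=O(1),\qquad t^2\sim2\log k,\qquad k^2e^{-t^2}=O(t^2).
\end{equation}

\smallskip
(1) The lower bound. Let $m=m(\tau_k^-,1)$. We show that $M_\alpha(\bl)\ge m-3\varepsilon k$ for large $k$, and we may assume that $m\ge3\varepsilon k$. Put $M=m-2\varepsilon k$, $t=t_\alpha(M)$ and $n=\lfloor m-\varepsilon k\rfloor$. For large $k$ we have $n/M\ge1+\varepsilon/2$. In Proposition~\ref{prop:flat},
\[
\sigma^2\le\frac{\tau_k^-+1}{\varepsilon^2k}=o(t^{-4}).
\]
By \eqref{eq:cutoff}, that proposition gives $1-\Pi(\bl,t)\le(1-\alpha)^{1+\varepsilon/2}+o(1)$. Thus $\Pi(\bl,t)>\alpha$ for large $k$, and $M_\alpha(\bl)\ge M$.

\smallskip
(2) The upper bound. Now put $M=m(\tau_k^+,1-\eta)+\varepsilon k$ and $t=t_\alpha(M)$, and fix $R\in\mathcal R(\bl)$. Let $J=\#\{j:\lambda_j>\tau_k^+\}$. Then $J\le\bar J:=k/\tau_k^+=o(\log^2k)$. Define
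\[
b_i=\sum_{j>J}u_{ij}^2,\qquad S=\{i:b_i\ge1-\eta\}.
\]
The weights $\sum_{i\in S}o_{ij}^2$ lie in $[0,1]$, and their sum over $j$ is $|S|$. With the convention $\lambda_j=0$ for $j>k$, it follows that
\[
(1-\eta)|S|\le\sum_{j>J}\lambda_j\sum_{i\in S}o_{ij}^2\le\sum_{j=J+1}^{J+|S|}\lambda_j\le\sum_{j\le|S|}\min(\lambda_j,\tau_k^+).
\]
Hence $|S|\le m(\tau_k^+,1-\eta)\le M/(1+\varepsilon)$. \v{S}id\'ak's inequality gives
\begin{equation}\label{eq:S}
\Pr\Big(\max_{i\in S}|X_i|>t\Big)\le1-(1-\alpha)^{1/(1+\varepsilon)}<\alpha .
\end{equation}

For the other rows, put $\gamma=\{(1+\bar J)^{1/2}\log k\}^{-1/2}$. Then $\gamma\to0$, $J\gamma^2\to0$ and $\gamma t^2\to\infty$. Let $\Pr'$ be the law of $g$ obtained by changing the variances of $g_1,\dots,g_J$ to $1-\gamma$. Its relative entropy with respect to $\Pr$ is $\frac J2\{-\gamma-\log(1-\gamma)\}\le J\gamma^2$. By Pinsker's inequality, the total variation distance between the two laws tends to zero. Under $\Pr'$, each $X_i$ with $i\notin S$ has variance at most $1-\gamma\eta$. Therefore
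\[
\Pr\Big(\max_{i\notin S}|X_i|>t\Big)\le o(1)+k\,p\Big(\frac{t}{\sqrt{1-\gamma\eta}}\Big)\le o(1)+kp(t)e^{-\gamma\eta t^2/2}=o(1).
\]
Together with \eqref{eq:S}, this gives $\Pi(\bl,t)\le\alpha$ for large $k$, and so $M_\alpha(\bl)\le M$. All error terms are uniform in $\bl$ and $R$, and $\varepsilon$ is arbitrary. \qed

\medskip\noindent
\textbf{Proof of Proposition~\ref{prop:rules}.}
(i) Fix $\eta\in(0,1)$ and $R\in\mathcal R(\bl)$, and put $t=t_\alpha(M)$. Let $b_i=1-u_{i1}^2$, so that $\sum_ib_i=k-\lambda_1\le M$. At most $M/(1-\eta)$ rows have $b_i\ge1-\eta$. By \v{S}id\'ak's inequality, one of them has $|X_i|>t$ with probability at most $1-(1-\alpha)^{1/(1-\eta)}$.

Put $a=(1-\eta/2)t^2/2$, which exceeds one for large $M$. The function $b\mapsto e^{-a/b}/b$ is increasing on $(0,1]$. Hence, for $0<b_i<1-\eta$,
\[
\Pr(|X_i|>t,\ |g_1|\le\eta t/4)\le e^{-a/b_i}\le\frac{b_i}{1-\eta}e^{-a/(1-\eta)}\le\frac{b_i}{1-\eta}e^{-(1+\eta/2)t^2/2}.
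\]
The probability is zero if $b_i=0$. Since $M=O(te^{t^2/2})$, the sum of these bounds tends to zero, as does $\Pr(|g_1|>\eta t/4)$. Letting $\eta\downarrow0$ proves the first assertion. The second follows because $\sum_j\lambda_j^2\le k\lambda_1$ implies $M_{\rm CN}\ge k-\lambda_1$.

(ii) Put $t=t_\alpha(M)$. \v{S}id\'ak's inequality gives $\Pi(\bl,t)\le1-(1-\alpha)^{k/M}$. Conversely, fix $0<\beta<1-(1-\alpha)^K$. Theorem~\ref{thm:eff} gives $M_\beta(\bl)\sim k$, so for large $k$,
\[
\{1-p(t)\}^{M_\beta(\bl)}=(1-\alpha)^{M_\beta(\bl)/M}<1-\beta .
\]
Thus $t<c_\beta(\bl)$, which means that $\Pi(\bl,t)>\beta$. \qed

\subsection{Additional Lemmas}\label{sec:lemmas}

\begin{lemma}\label{lem:tails}
\begin{enumerate}[(i)]
\item Let $\Theta$ be a coordinate of a uniform unit vector in $\RR^r$, $r\ge1$. For $h\ge0$,
\[
\Pr\{|\Theta|>\kappa_r(h)\}\le e^{-h},\qquad \Pr\{\Theta\ge\kappa_r(h)\}\ge\frac{e^{-h}}{4\sqrt r}.
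\]
\item For $r\ge0$ and $y>0$, $\Pr(\Delta_r>y)\le e^{-y}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The case $r=1$ is immediate. For $r\ge2$, put $a=(r-1)/2$ and $x=e^{-h/a}$. The variable $1-\Theta^2$ has the ${\rm Beta}(a,1/2)$ law, so
\[
\Pr\{|\Theta|\ge\kappa_r(h)\}=\frac{e^{-h}}{B(a,1/2)}\int_0^1s^{a-1}(1-xs)^{-1/2}\,{\rm d}s .
\]
The integral lies between $1/a$ and $B(a,1/2)$. Log-convexity of the gamma function gives
\[
aB(a,1/2)=\frac{\sqrt\pi\,\Gamma(a+1)}{\Gamma(a+1/2)}\le\sqrt{\pi r/2}\le2\sqrt r .
\]
Both bounds follow, since $\Theta$ is symmetric.

(ii) We have $\Delta_0=0$. For $r\ge1$, put $x_0=\sqrt{r-1}$. Maximizing in \eqref{eq:Delta} shows that $\Delta_r(x)=0$ for $x\le x_0$, and that
\[
\Delta_r(x)=\frac{x^2-x_0^2}{2}-(r-1)\log\frac{x}{x_0}\qquad\text{for }x\ge x_0,
\]
where the last term is absent if $r=1$. On $[x_0,\infty)$, the density of $\chi_r$ is therefore proportional to $e^{-\Delta_r(x)}$. Choose $x_1>x_0$ with $\Delta_r(x_1)=y$. Convexity gives $\Delta_r(x_1+s)\ge y+\Delta_r(x_0+s)$ for $s\ge0$. Integrating in $s$ yields $\Pr(\chi_r>x_1)\le e^{-y}\Pr(\chi_r>x_0)$.
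\end{proof}

\begin{lemma}\label{lem:psi}
The function $\psi_r(v,H;x)$ is nondecreasing in $H$. For $a\in[0,1]$ and $0\le v\le w\le1$,
\begin{enumerate}[(i)]
\item $\psi_r(v,aH;x)\ge\sqrt a\,\psi_r(v,H;x)$;
\item $\psi_r(w,H;x)\le\psi_r(v,H;x)+\sqrt{2(w-v)H}$;
\item $\psi_r(v,H;x)\le\psi_r(w,H+\Delta_r(x);x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Monotonicity is clear. The function $\kappa_r^2$ is concave and nonnegative, so $\kappa_r(ah)\ge\sqrt a\,\kappa_r(h)$. This gives (i). Part (ii) follows from $\sqrt{1-w}\le\sqrt{1-v}$ and $\sqrt w\le\sqrt v+\sqrt{w-v}$.

For (iii) we may assume that $v<1$. Let $h$ attain the maximum on the left. Put
\[
D=\Delta_r(x),\qquad A=x\sqrt{1-v}\,\kappa_r(h),\qquad a=\frac{1-w}{1-v}.
\]
By \eqref{eq:Delta}, $A\le\sqrt{2(1-v)(h+D)}$. Evaluate the objective on the right at $ah$. Its first term is at least $aA$. Moreover,
\[
w=v+(1-a)(1-v),\qquad H+D-ah\ge(H-h)+(1-a)(h+D).
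\]
By the Cauchy--Schwarz inequality, its second term is at least
\[
\sqrt{2v(H-h)}+(1-a)\sqrt{2(1-v)(h+D)}\ge\sqrt{2v(H-h)}+(1-a)A .
\]
Adding the two bounds proves (iii).
\end{proof}

\begin{lemma}\label{lem:spec}
Let $m^\circ$ be an absolute constant such that $m\ge2\ell_m^4$ for all $m\ge m^\circ$. Suppose that $m_*<m\le k$ and $m\ge m^\circ$. Then
\begin{enumerate}[(i)]
\item $\sum_{r_m<j\le m}\lambda_j\le m\ell_m^4$;
\item $r_m\le s_m<\ell_m^4$, where $s_m=\#\{j:\lambda_j\ge m/\ell_m^4\}$;
\item $\lambda_m<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\tau=m/\ell_m^4\ge1$. Since $m$ is not attainable, $\sum_{j\le m}\min(\lambda_j,\tau)<m$. For $j>r_m$ we have $\lambda_j<m$, and hence $\lambda_j\le\ell_m^4\min(\lambda_j,\tau)$. Summing gives (i). Next, $\tau\min(s_m,m)<m$, so $\min(s_m,m)<\ell_m^4<m$. This gives (ii), since $r_m\le s_m$ by definition. Finally, if $\lambda_m\ge1$, then each of the $m$ terms $\min(\lambda_j,\tau)$ is at least one, which is a contradiction.
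\end{proof}

\end{document}
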